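# $L^p$ MODULI OF CONTINUITY OF LOCAL TIMES OF GENERAL LÉVY PROCESSES

Claude

*Autonomous unpublished manuscript*

Suppose that $X$ is a real Lévy process of unbounded variation, with characteristic exponent $\psi$, that has local times $L^x_t$. Put
$$\sigma_0^2(h)=\frac4\pi\int_0^\infty \sin^2\frac{\lambda h}{2}\,\operatorname{Re}\frac1{\psi(\lambda)}\,d\lambda .$$
We show that, with probability one,
$$\lim_{h\downarrow0}\int_a^b\Big|\frac{L_t^{x+h}-L_t^x}{\sigma_0(h)}\Big|^p dx=2^{p/2}E|\eta|^p\int_a^b (L_t^x)^{p/2}dx$$
for all $p>0$, uniformly in $a,b$ and in bounded $t$, where $\eta$ is standard normal. No symmetry, concavity or other regularity is assumed, and the local times may be discontinuous. For each $p$ the error is almost surely $o(\sigma_0^\gamma(h))$ for every $\gamma<1$, and this range of $\gamma$ is best possible in general. For processes of bounded variation the law fails, and we find the law that replaces it.

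## 1. Introduction

This paper determines the almost sure $L^p$ moduli of continuity of the local times of every real Lévy process that has local times. The main result comes with a rate, which is easiest to describe for Brownian motion. Throughout, $\eta$ is a standard normal variable and $\Delta^hg(x)=g(x+h)-g(x)$.

**Theorem 1.1.** *Let $L^x_t$ be Brownian local time, $p>0$ and $\gamma<1/2$. Almost surely, as $h\downarrow0$,*
$$\int_a^b\Big|\frac{\Delta^hL_t^x}{h^{1/2}}\Big|^pdx=2^pE|\eta|^p\int_a^b(L_t^x)^{p/2}dx+o(h^\gamma),\tag{1.1}$$
*uniformly in $-\infty\le a<b\le\infty$ and in $t$ in bounded intervals.*

Marcus and Rosen [11] proved (1.1) with error $o(1)$, for fixed $t$ and $p\ge1$. One cannot take $\gamma=1/2$, because Chen, Li, Marcus and Rosen [8] showed that
$$h^{-1/2}\Big(\int\frac{(\Delta^hL_t^x)^2}{h}dx-4t\Big)\ \xrightarrow{\ \rm law\ }\ \Big(\frac{64}3\int(L_t^x)^2dx\Big)^{1/2}\eta,\tag{1.2}$$
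with $\eta$ independent of $L$. Higher integer powers are treated by Rosen [13] and Campese [6]. Campese, Lengert and Podolskij [7] obtain a law of large numbers in probability, and a central limit theorem, for general functions of the Brownian increments.

Now let $X$ be any real Lévy process started at $0$, with $Ee^{i\lambda X_t}=e^{-t\psi(\lambda)}$. By a theorem of Hawkes ([3], Theorem V.1), its occupation measures have densities $L_t^x$ if and only if
$$\int\operatorname{Re}\frac1{1+\psi(\lambda)}\,d\lambda<\infty.\tag{1.3}$$
Define
$$\sigma_0^2(h)=\frac4\pi\int_0^\infty \sin^2\frac{\lambda h}{2}\,\operatorname{Re}\frac1{\psi(\lambda)}\,d\lambda\tag{1.4}$$
and
$$\mathcal E_p(h,T)=\sup_{t\le T}\ \sup_{-\infty\le a<b\le\infty}\Big|\int_a^b\Big|\frac{\Delta^hL_t^x}{\sigma_0(h)}\Big|^pdx-2^{p/2}E|\eta|^p\int_a^b(L_t^x)^{p/2}dx\Big|.$$

**Theorem 1.2.** *Let $X$ satisfy (1.3) and have paths of unbounded variation. Then, as $h\downarrow0$:*

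(i) *Almost surely, $\mathcal E_p(h,T)\to0$ for all $p>0$ and $T<\infty$.*

(ii) *For each $p>0$, $T<\infty$ and $\gamma<1$, $\mathcal E_p(h,T)=o(\sigma_0^\gamma(h))$ almost surely.*

(iii) *For each $p>0$, $T<\infty$ and $m\geq1$, $\mathcal E_p(h,T)\to0$ in $L^m$.*

The closest earlier result is Theorem 1.2 of [11]. It assumes that $X$ is symmetric, that $L$ is jointly continuous, that $\sigma_0^2$ is concave and increasing near $0$, and that two further conditions, $\Lambda_\gamma$ and $\mathcal C_q$, hold. It gives the limit for $1\le p<q$ and fixed $t$, without a rate. A symmetric process with local times necessarily has unbounded variation, so Theorem 1.2 removes all of these hypotheses. The later extension of (1.2) to Lévy processes in [12] concerns $p=2$ and symmetric, regularly varying exponents.

For example, Theorem 1.2 covers all stable processes of index $1<\beta\le2$, whatever their skewness. It also covers the asymmetric Cauchy processes. For these $\sigma_0^2(h)\asymp1/\log(1/h)$, and the local times are discontinuous by Barlow's criterion [2]. For Brownian motion $\sigma_0^2(h)=2h$. Hence (ii) contains Theorem 1.1, and (1.2) shows that (ii) is false in general for $\gamma=1$. We do not determine the exact correction at that endpoint.

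The remaining processes have the form $X_t=\mu t+\sum_{s\le t}(X_s-X_{s-})$, and they satisfy (1.3) exactly when $\mu\ne0$ ([3], Section II.5). Let $\nu$ be the Lévy measure and put
$$\kappa(h)=\int(|y|\wedge h)\,\nu(dy).$$

**Theorem 1.3.** *Let $X$ have bounded variation and drift $\mu\neq0$. Then Theorem 1.2(i) fails, even if $\sigma_0$ is replaced by any other positive function. If $\nu(\mathbb R)=\infty$, then almost surely*
$$\lim_{h\downarrow0}\frac1{\kappa(h)}\int_a^b|\Delta^hL_t^x|^pdx=\frac2{|\mu|^{p}}\int_a^bL_t^x\,dx\tag{1.5}$$
*for all $p>0$, $t\ge0$ and $-\infty\le a<b\le\infty$.*

When $\nu$ is finite, $L_t$ is a step function of $x$, and $h^{-1}\int|\Delta^hL_t^x|^pdx$ tends to the sum of the $p$th powers of its step sizes. So all cases are covered.

The proof in [11] passes to a Gaussian process through an isomorphism theorem. We work directly with $X$. In Section 3, deleting short excursions gives moment bounds for fixed $h$. The idea of separating excursions, so that the noise in an increment becomes independent of the local time, goes back to Csáki, Csörgő, Földes and Révész [9].

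The main obstacle is to treat all $h$ at once, since the metric $\sigma_0(h-h')$ can have enormous entropy. In Sections 2 and 4 we show that integrals over $x$ are Hölder continuous, in every $L^m$, for a weaker metric whose covering numbers are always polynomial. Theorem 1.2 is proved in Sections 5 and 6, and Theorem 1.3 in Section 7.

We write $\|\cdot\|_m$ for the norm of $L^m(P)$ and $\|\cdot\|_{L^p}$ for that of $L^p(\mathbb R)$. Constants $C,c>0$ may depend on $X$, the test function, fixed exponents and the cutoffs $R$ and $T$. They never depend on $h$ or on spatial points.

## 2. Potential densities of Lévy processes

In Sections 2–6, $X$ is as in Theorem 1.2. We use the following facts, which rest on theorems of Kesten [10] and Bretagnolle [5]; see [3], Sections II.5 and V.1. Each point is regular for itself. The $r$-potential density $u_r$ is bounded, continuous and positive. The local times can be chosen jointly measurable, with each $L^x$ a continuous additive functional supported by $\{x\}$. If $T_x$ is the hitting time of $x$, then
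$$E^z\!\int_0^\infty\! e^{-rt}dL_t^x=u_r(x-z),\qquad Ee^{-rT_x}=\frac{u_r(x)}{u_r(0)},\qquad \int e^{i\lambda x}u_r(x)dx=\frac1{r+\psi(\lambda)}.\tag{2.1}$$

Write $u=u_1$. For $r\ge1$ we have $u_r\le u\le u(0)$, and so $\|u_r\|_{L^2}^2\le u(0)/r$. Fourier inversion gives
$$\sigma_1^2(h):=2u(0)-u(h)-u(-h)=\frac1{2\pi}\int|e^{i\lambda h}-1|^2\operatorname{Re}\frac1{1+\psi(\lambda)}d\lambda.$$

Let $\zeta$ be an independent exponential time with mean one, and abbreviate $L^x_\zeta$ to $L^x$. Under $P^x$, the variable $L^x$ is exponential with mean $u(0)$, and $L^x_{\zeta\wedge T_{x+h}}$ is exponential with mean
$$v(h)=v(-h)=u(0)-u(h)u(-h)/u(0).\tag{2.2}$$
From other starting points both variables are stochastically smaller.

**Lemma 2.1.** *For all real $h$,*
$$\|\Delta^hu\|_{L^\infty}\le\sigma_1^2(h),\qquad\|\Delta^hu\|_{L^1}\le\sigma_1^2(h)/u(0),\qquad v(h)\ge c(|h|\wedge1).\tag{2.3}$$
*The function $\sigma_0$ is finite and continuous, and for $|h|\le1$,*
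$$|v(h)-\sigma_1^2(h)|+|\sigma_0^2(h)-\sigma_1^2(h)|\le C\sigma_1^4(h).\tag{2.4}$$

**Proof.** Put $e_\pm=u(0)-u(\pm h)$. By (2.1) and the strong Markov property, $u(x+y)\ge u(x)u(y)/u(0)$. Therefore
$$-e_+u(x)\le u(0)\,\Delta^hu(x)\le e_-u(x+h),$$
which gives the first two bounds in (2.3). Also $v=\sigma_1^2-e_+e_-/u(0)$. This gives $\sigma_1^2/2\le v\le\sigma_1^2$ and bounds the first term in (2.4). The third bound in (2.3) follows by taking $\lambda=1/(1\vee|h|)$ in
$$|e^{i\lambda h}-1|/|1+\psi(\lambda)|\le\|\Delta^hu\|_{L^1}.$$

Finally,
$$\frac{|\psi(\lambda)|}{|1+\psi(\lambda)|}\ge\int(1-\cos\lambda x)u(x)dx\ge c(\lambda^2\wedge1).$$
By Plancherel's theorem and (2.3),
$$\int\frac{|e^{i\lambda h}-1|^2}{|\psi||1+\psi|}d\lambda\le C\int\frac{|e^{i\lambda h}-1|^2+h^2}{|1+\psi|^2}d\lambda\le C\big(\sigma_1^4(h)+h^2\big).$$
Since $h^2\le C\sigma_1^4(h)$ for $|h|\le1$, this proves (2.4). The same domination shows that $\sigma_0$ is finite and continuous. □

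Fix $h_0\le1/2$ so small that, on $(0,h_0]$, $\sigma_0\le1$ and the functions $\sigma_0^2,\sigma_1^2,v$ are within a factor $2$ of each other. Until the end of Section 6, $h,h'\in(0,h_0]$. Define the metric
$$D(h,h')=\|\Delta^{h-h'}u\|_{L^2}+|u(h)-u(h')|+|u(-h)-u(-h')|+|\sigma_0(h)-\sigma_0(h')|.$$

**Lemma 2.2.** *For $0<\delta\le1$, the interval $(0,h_0]$ is covered by at most $C\delta^{-5}$ sets of $D$-diameter at most $\delta$.*

**Proof.** We may assume that $\delta$ is small. Let $Y$ be the value of $X$ at an independent exponential time of rate $r\ge1$. Since
$$\operatorname{Re}(1-Ee^{i\lambda Y})=\frac{r\operatorname{Re}\psi+|\psi|^2}{|r+\psi|^2}\le\frac{\operatorname{Re}\psi}r+\frac{|1+\psi|^2}{|r+\psi|^2},$$
Plancherel's theorem gives
$$E\|\Delta^Yu\|_{L^2}^2\le 2u(0)/r+2\|u_r\|^2_{L^2}\le4u(0)/r.$$

Take $r=16u(0)/\delta^2$ and $B=\{y\in[-1,1]:\|\Delta^yu\|_{L^2}\le\delta\}$. For small $\delta$ we have $P(Y\in B)\ge1/2$. The density of $Y$ is at most $ru(0)$, so $|B|\ge c\delta^2$.

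If points $h_i$ are more than $2\delta$ apart in the metric $\|\Delta^{h-h'}u\|_{L^2}$, the sets $h_i+B$ are disjoint subsets of $[-1,2]$. So this metric has covering numbers at most $C\delta^{-2}$. Each of the other three terms of $D$ is an increment of a bounded real function, and contributes a factor $C\delta^{-1}$. □

## 3. Moments of the moduli at an exponential time

Call $f$ *admissible* if it is locally absolutely continuous and $|f'(z)|\le K(|z|^{\alpha-1}+|z|^K)$ a.e., for some $K\ge1$ and $0<\alpha\le1$. Every power $|z|^p$, $p>0$, is admissible. Integrating $f'$ gives
$$|f(z)-f(w)|\le C(1+|z|+|w|)^{K+1}\min\Big\{1,\ |z-w|^\alpha,\ \frac{|z-w|}{|w|}\Big\}.\tag{3.1}$$
(For the last bound it suffices to consider $|z-w|\le|w|/2$.) Put
$$\bar f(l)=Ef(\sqrt{2l}\,\eta),\qquad Z^x_{h,t}=\frac{\Delta^hL_t^x}{\sigma_0(h)},\qquad\Phi_{h,t}(x)=f(Z_{h,t}^x)-\bar f(L_t^x).$$
We omit $t$ when $t=\zeta$. Fix $R\geq1$ and let $J=[-R,R]$.

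**Theorem 3.1.** *If $f$ is admissible, $0<\gamma<1$ and $m\ge1$, then for all $a,b\in J$,*
$$\Big\|\int_a^b\Phi_h(x)\,dx\Big\|_m\le C\sigma_0^\gamma(h).$$

We first describe the increments at finitely many points. Write $\sigma=\sigma_0(h)$. Take $x_1,\dots,x_m$ such that the $2m$ points $x_j$ and $x_j'=x_j+h$ are distinct. Set
$$d_j=1\wedge\min_{k\ne j}|x_j-x_k|,\qquad\delta_j=\sigma/\sqrt{d_j},$$
$$I=\{j:d_j\ge2h\vee\sigma^2\},\qquad A_j=\{L^{x_j}+L^{x_j'}>0\}.$$

**Lemma 3.1.** *On an extension of the probability space there is a $\sigma$-field $\mathcal G$ with the following properties.*

(a) *All the $L^{x_j}$ and $A_j$ are $\mathcal G$-measurable, and $L^{x_1'},\dots,L^{x_m'}$ are conditionally independent given $\mathcal G$.*

(b) *For $j\in I$ there are a standard normal $\eta_j$, independent of $\mathcal G$, and a random variable $\xi_j\ge1$, such that for every $k\geq1$,*
$$\big|Z_h^{x_j}-\sqrt{2L^{x_j}}\,\eta_j\big|\le\xi_j1_{A_j}\big(\sigma+\delta_j\sqrt{L^{x_j}}\big),\qquad\|\xi_j\|_k\le C\log(e/d_j).$$

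(c) *For every $I'\subset I$,*
$$E\prod_{j\in I'}\frac{\sigma1_{A_j}}{\sqrt{L^{x_j}+\sigma^2}}\le C\prod_{j\in I'}\delta_j .$$

**Proof.** Kill $X$ at $\zeta$ and time change it by the sum of its local times at the $2m$ points ([4], Section V.2). The result is a continuous time Markov chain on these points, with finite lifetime, whose total occupation time at $y$ is $L^y$.

(a) The chain can be built from independent pieces. One piece is its initial segment, up to its first visit to $\{x_1,\dots,x_m\}$. In addition, for each $j$ there is a Poisson process, indexed by the time spent at $x_j$, of trips that leave $x_j$ and end at the next visit to $\{x_1,\dots,x_m\}$ or at death.

Call the trip $x_j\to x_j'\to x_j$ a *loop*. Let $S_j(l)$ be the time spent at $x_j'$ by the loops with index at most $l$. Let $\mathcal G$ be generated by the initial segment and by the point processes of trips that are not loops. By Poisson thinning, $S_1,\dots,S_m$ and $\mathcal G$ are independent.

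Deleting the loops changes neither the order of the other trips nor the time spent at any $x_j$. Hence $L^{x_j}$, $A_j$ and $L^{x_j'}-S_j(L^{x_j})$ are $\mathcal G$-measurable. This proves (a).

(b) Fix $j\in I$ and drop it from the notation. Write $L=L^x$ and $v=v(h)$. Let $\mathbf n$ be the finite intensity measure of the excursions of the chain from $x$, each of which ends on returning to $x$ or at death. We continue the Poisson process of excursions beyond the first one that dies. By (2.2),
$$\mathbf n(\text{dies})=1/u(0),\qquad\mathbf n(\text{visits }y\text{ or dies})=1/v(y-x).$$

Call an excursion *long* if it is not a loop at $x$. A long excursion dies or visits a state outside $\{x,x'\}$. Such states are at distance at least $d/2$ from both $x$ and $x'$. By (2.3), long excursions have rate $\beta\le C/d$.

Let $\lambda$ be the rate of loops. Then $1/v-\beta\le\lambda\le1/v$, so the total jump rate $\lambda+\beta$ at $x$ lies in $[1/v,1/v+C/d]$. The same reasoning applies to the total jump rate $q$ at $x'$. Using also (2.4), we obtain
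$$\frac1v\le q\le\frac1v+\frac Cd,\qquad\Big|\frac{\sqrt\lambda}{q\sigma}-1\Big|\le C\delta^2\le C\delta.\tag{3.2}$$

Let $w$ be the time an excursion spends at $x'$. The compensation formula gives $E^xL^{x'}=\mathbf n(w)E^xL^x$, so $\mathbf n(w)=u(h)/u(0)$. Let $Y(l)$ be the sum of $w$ over the long excursions with index at most $l$, minus its mean. Let $w_0$ be the time spent at $x'$ before the first visit to $x$. Then
$$\Delta^hL^x=\Big(S(L)-\frac{\lambda L}q\Big)+Y(L)+w_0-\Big(1-\frac{u(h)}{u(0)}\Big)L.\tag{3.3}$$
The last two terms have $L^k$ norm at most $C\sigma^2$.

Consider $Y(L)$. Before a long excursion first leaves $\{x,x'\}$, it holds at $x'$ at most once, for an exponential time of rate $q$. Its subsequent time at $x'$ is stochastically dominated by an exponential variable of mean $v$. Therefore $\mathbf n(w^k;\text{long})\le Cv^k/d$.

It follows that, for integers $i\ge0$, the cumulant of order $k\ge2$ of $Y(2^id)$ is at most $C2^iv^k$. By Doob's inequality, the variables
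$$Y_i^*=2^{-i/2}v^{-1}\sup_{l\le2^id}|Y(l)|$$
are bounded in every $L^k$, uniformly in $i$. Let $i_*$ be the least $i\ge0$ with $L\le2^id$. Since $L$ has an exponential tail,
$$\|Y^*_{i_*}\|_k\le\sum_{i\geq0}\|Y_i^*\|_{2k}\,P(i_*\ge i)^{1/(2k)}\le C\log(e/d).$$
Since $2^{i_*}\le1+2L/d$,
$$|Y(L)|/\sigma\le CY^*_{i_*}\,(\sigma+\delta\sqrt L).\tag{3.4}$$

Finally, $S$ is compound Poisson, with rate $\lambda$ and exponential jumps of mean $1/q$. If $\mathbf e$ is an independent standard exponential variable and $\eta,\eta'$ are independent standard normal variables, then
$$qS(l)+\mathbf e\ \overset{\rm law}=\ \tfrac12\big(\eta+\sqrt{2\lambda l}\big)^2+\tfrac12\eta'^2.$$
This is a familiar identity of Ray–Knight type: both sides have Laplace transform $(1+s)^{-1}e^{-\lambda ls/(1+s)}$.

Since $S$ is independent of $\mathcal G$, we can realize it as an almost sure identity at $l=L$, with $(\eta,\eta')$ independent of $\mathcal G$. To do so, sample $(\eta,\eta')$ from its conditional law given the value of the right-hand side. We get
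$$S(L)-\frac{\lambda L}q=\frac{\sqrt\lambda}q\sqrt{2L}\,\eta+\frac1q\Big(\frac{\eta^2+\eta'^2}2-\mathbf e\Big).\tag{3.5}$$
Now (b) follows from (3.2)–(3.5), because $Z_h^x=L=0$ off $A$.

(c) Let $H_j\le L^{x_j}$ be the time spent at $x_j$ during the first sojourn of the chain in $\{x_j,x_j'\}$. If this sojourn starts at $x_j$, then $H_j$ is exponential with rate $\beta\le C/d_j$. If it starts at $x_j'$, the next jump is to $x_j$ except with probability at most $C/(qd_j)\le C\sigma^2/d_j$.

Hence, conditionally on the past at the start of the sojourn,
$$P(H_j+\sigma^2\le y)\le Cy/d_j\qquad\text{for all }y>0.$$
The conditional mean of $(H_j+\sigma^2)^{-1/2}$ is therefore at most $Cd_j^{-1/2}$. Sojourns in different pairs occupy disjoint time intervals. Sum over their possible orders and apply the strong Markov property, beginning with the last sojourn. This gives (c). □

The case $m=1$, in which $d_1=1$, shows that for every $k$,
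$$\|Z_h^x\|_k+\|\Phi_h(x)\|_k\le C,\qquad x\in\mathbb R.\tag{3.6}$$

**Proof of Theorem 3.1.** We may take $m$ even. Put $G_j=\delta_j+\sigma1_{A_j}(L^{x_j}+\sigma^2)^{-1/2}$ for $j\in I$, and $G_j=\delta_j$ otherwise. We claim that
$$|E(\Phi_h(x_j)\mid\mathcal G)|\le\xi_j'G_j^\gamma,\qquad\text{where }\|\xi_j'\|_k\le C\log(e/d_j)\text{ for every }k.\tag{3.7}$$

If $j\notin I$, then $\delta_j\ge c$, because $h\le C\sigma^2$. So (3.7) follows from (3.6).

If $j\in I$, the conditional expectation in (3.7) equals that of $f(Z_h^{x_j})-f(\sqrt{2L^{x_j}}\eta_j)$. By (3.1), Lemma 3.1(b) and the inequality $s\le s^\gamma$ on $[0,1]$, this difference is bounded in absolute value by
$$C\big(1+|Z_h^{x_j}|+\sqrt{L^{x_j}}|\eta_j|\big)^{K+1}\,\xi_j\,(1+|\eta_j|^{-1})^\gamma\,G_j^\gamma .$$
The factor $(1+|\eta_j|^{-1})^\gamma$ is independent of $\mathcal G$ and has a finite moment of some order greater than one. The conditional Hölder inequality now gives (3.7).

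Fix $\gamma'\in(\gamma,1)$. By parts (a) and (c) of Lemma 3.1,
$$\Big|E\prod_{j=1}^m\Phi_h(x_j)\Big|\le\Big\|\prod_j\xi_j'\Big\|_{1/(1-\gamma)}\Big(E\prod_jG_j\Big)^\gamma\le C\sigma^{m\gamma}\prod_jd_j^{-\gamma'/2}.$$
If $g_1,\dots,g_{m-1}$ are the gaps between the ordered points $x_j$, the last product is at most $\prod_i(g_i\wedge1)^{-\gamma'}$. This is integrable over $J^m$, and the theorem follows. □

## 4. Continuity of the moduli in $h$

Let $\Omega_R=\{\sup_{t\le\zeta}|X_t|\le R\}$. It is essential that the exponent in the next theorem does not depend on $m$.

**Theorem 4.1.** *Let $f$ be admissible and put $c_f=\alpha/(6K+48)$. If $m\ge1$, $a,b\in J$ and $\sigma_0(h),\sigma_0(h')\ge\epsilon>0$, then*
$$\Big\|1_{\Omega_R}\int_a^b(\Phi_h(x)-\Phi_{h'}(x))\,dx\Big\|_m\le C\epsilon^{-4}D(h,h')^{c_f}.$$

We begin with exponentials. Write $D=D(h,h')$.

**Lemma 4.1.** *For $m\geq1$, $\theta\in\mathbb R$ and $a,b\in J$,*
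$$\Big\|1_{\Omega_R}\int_a^b\big(e^{i\theta\Delta^hL^x}-e^{i\theta\Delta^{h'}L^x}\big)dx\Big\|_m\le C(1+|\theta|)^4D^{1/6}.$$

**Proof.** We may assume that $0<D\le1$ and $m\ge2$. Put $\Theta=1+|\theta|$ and $r=D^{-1/3}$. A prime indicates that $h$ is replaced by $h'$.

We first consider a single piece of path. Let $y_1=x$, $y_2=x+h$ and $A_t=i\theta\Delta^hL_t^x$. Define $2\times2$ matrices by
$$V=i\theta\operatorname{diag}(-1,1),\qquad U_{jk}=u_r(y_k-y_j),\qquad\widetilde U_{jk}=E^{y_j}\int_0^\infty e^{-rt+A_t}dL_t^{y_k},$$
and let $\Gamma=V+V\widetilde UV$. As $|e^{A_t}|=1$, the entries of $\Gamma$ are bounded by $C\Theta^2$. We have the Feynman–Kac expansion
$$e^{A_t}=1+A_t+\iint_{s<s'<t}e^{A_{s'}-A_s}\,dA_s\,dA_{s'}.$$
Together with the Markov property, it shows that for an independent exponential time $\tau$ of rate $r$,
$$E^z(e^{A_\tau};X_\tau\in dw)=r\,g_x(z,w)\,dw,$$
where
$$g_x(z,w)=u_r(w-z)+\sum_{j,k}u_r(y_j-z)\,\Gamma_{jk}\,u_r(w-y_k).\tag{4.1}$$

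In the same way, the identities $e^{A_t}-1=\int_0^te^{A_s}dA_s=\int_0^te^{A_t-A_s}dA_s$ give $\widetilde U=U+\widetilde UVU=U+UV\widetilde U$. Hence $\Gamma=V+\Gamma UV=V+VU\Gamma$. Combining these equations with their primed versions yields
$$\Gamma-\Gamma'=\Gamma(U-U')\Gamma'.$$

The resolvent equation $u_r=u-(r-1)u_r*u$ and the Cauchy–Schwarz inequality bound the entries of $U-U'$ by $Cr^{1/2}D$. Also $\|\Delta^{h-h'}u_r\|_{L^2}\le D$, since $|r+\psi|\ge|1+\psi|$. Changing the three factors in the sum in (4.1) one at a time, we get
$$\sup_z\ r\int_J\int_J|g_x(z,w)-g_x'(z,w)|\,dx\,dw\le C\Theta^4r^{3/2}D.\tag{4.2}$$

Now let $0=\tau_0<\tau_1<\cdots$ be the times of an independent Poisson process of rate $r$. We may take $\zeta=\tau_N$, where $N\geq1$ is an independent geometric variable with mean $r$. Condition on $N=n$ and put
$$z_k=X_{\tau_k},\qquad e_k(x)=e^{A_{\tau_k}-A_{\tau_{k-1}}},\qquad\phi_k(x)=\frac{g_x(z_{k-1},z_k)}{u_r(z_k-z_{k-1})}.$$
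Given $z_1,\dots,z_n$, the $n$ pieces of the path are independent, and $e_k(x)$ has conditional mean $\phi_k(x)$. In particular $|\phi_k(x)|\le1$.

The occupation formula gives $\int|e_k-1|dx\le2|\theta|(\tau_k-\tau_{k-1})$. By Jensen's inequality,
$$\Big\|\int|\phi_k-1|\,dx\Big\|_m\le\Big\|\int|e_k-1|\,dx\Big\|_m\le C\Theta/r.\tag{4.3}$$
Write
$$\int_a^b\Big(\prod_ke_k-\prod_k\phi_k\Big)dx=\sum_{k=1}^n\int_a^b\Big(\prod_{j<k}e_j\Big)(e_k-\phi_k)\Big(\prod_{j>k}\phi_j\Big)dx .$$
The summands are martingale differences for the filtration generated by all of $z_1,\dots,z_n$ and the first $k$ pieces. By Burkholder's inequality and (4.3), the sum has $L^m$ norm at most $C\Theta\sqrt n/r$. The same is true for $h'$.

It remains to compare the products of conditional means. On $\Omega_R$,
$$\int_J\Big|\prod_k\phi_k-\prod_k\phi_k'\Big|dx\le\sum_{k=1}^nW_k,\qquad W_k=1_J(z_k)\int_J|\phi_k-\phi_k'|\,dx.$$
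By (4.2), $E(W_k\mid z_0,\dots,z_{k-1})\le C\Theta^4r^{3/2}D$. By (4.3), $\|W_k\|_m\le C\Theta/r$. We apply Burkholder's inequality to the $W_k$ minus their conditional means.

Altogether, given $N=n$, the norm in the lemma is at most
$$C\Theta^4\big(\sqrt n/r+nr^{3/2}D\big).$$
Since $\|N\|_m\le Cr$, the unconditional norm is at most $C\Theta^4(r^{-1/2}+r^{5/2}D)=2C\Theta^4D^{1/6}$. □

**Proof of Theorem 4.1.** By (3.6) we may assume that $0<D\le1$. Changing the normalization from $\sigma_0(h)$ to $\sigma_0(h')$ costs
$$\big|e^{i\theta\Delta^{h'}L^x/\sigma_0(h)}-e^{i\theta Z_{h'}^x}\big|\le|\theta||Z_{h'}^x|D/\epsilon.$$
So Lemma 4.1 and (3.6) give
$$\Big\|1_{\Omega_R}\int_a^b(e^{i\theta Z_h^x}-e^{i\theta Z_{h'}^x})dx\Big\|_m\le C(1+|\theta|)^4\epsilon^{-4}D^{1/6}.\tag{4.4}$$

Let $\varrho$ be a smooth probability density supported in $[-1,1]$. For $\Lambda\ge1$, let $f_\Lambda$ be the convolution of $f1_{[-\Lambda,\Lambda]}$ with $\Lambda\varrho(\Lambda\,\cdot)$. By (3.1),
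$$|f(z)-f_\Lambda(z)|\le C\Lambda^{-\alpha}(1+|z|)^{K+2},\qquad|\widehat{f_\Lambda}(\theta)|\le C\Lambda^{K+2}|\hat\varrho(\theta/\Lambda)|.$$
Since $\Phi_h-\Phi_{h'}=f(Z_h)-f(Z_{h'})$, Fourier inversion, (3.6) and (4.4) bound the norm in the theorem by
$$C\Lambda^{-\alpha}+C\Lambda^{K+7}\epsilon^{-4}D^{1/6}.$$
Take $\Lambda=D^{-1/(6K+48)}$. □

## 5. Almost sure moduli of continuity

Parts (i) and (ii) of Theorem 1.2 are the case $f(z)=|z|^p$ of the next theorem. Put
$$\mathcal E_f(h,T)=\sup_{t\le T}\ \sup_{-\infty\le a<b\le\infty}\Big|\int_a^b\Phi_{h,t}(x)\,dx\Big|.$$

**Theorem 5.1.** *If $f$ is admissible, $T<\infty$ and $\gamma<1$, then $\mathcal E_f(h,T)=o(\sigma_0^\gamma(h))$ almost surely as $h\downarrow0$. Moreover, almost surely, $\mathcal E_f(h,T)\to0$ for all $T$ and all continuous $f$ of polynomial growth.*

We use the standard chaining bound of Kolmogorov and Pisier in the following form.

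**Lemma 5.1.** *Let $(S,\rho)$ be a countable metric space that, for every $0<\delta\le1$, is covered by at most $A\delta^{-k}$ sets of diameter at most $\delta$. Suppose that $\|Y_s\|_m\le a_0$ and $\|Y_s-Y_{s'}\|_m\le a_1\rho(s,s')^c$, where $m\geq1$ and $m>k/c$. Then*
$$\big\|\sup_s|Y_s|\big\|_m\le C(A,k,c,m)\,\delta^{-k/m}(a_0+a_1\delta^c),\qquad0<\delta\le1.$$

**Proof.** Choose $2^{-i}\delta$-nets $S_i$ with at most $A(2^{-i}\delta)^{-k}$ points. Link each point of $S_{i+1}$ to a nearest point of $S_i$. The supremum over $\bigcup S_i$ is at most the maximum over $S_0$ plus the sum, over $i$, of the largest increment along a link of level $i$.

The $L^m$ norm of a maximum of $n$ variables is at most $n^{1/m}$ times the largest of their norms. Summing a geometric series gives the bound on $\bigcup S_i$. It extends to $S$, because each $Y_s$ is a limit in probability of values on the nets. □

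**Proof of Theorem 5.1.** Let $f$ be admissible. For $0<\epsilon\le1$, put
$$M_\epsilon(t)=\sup\Big\{\Big|\int_{-R}^b\Phi_{h,t}(x)dx\Big|:\ b\in J,\ \epsilon<\sigma_0(h)\le2\epsilon\Big\},$$
with $\sup\emptyset=0$. Almost surely, $L_t\in L^k(\mathbb R)$ for all finite $k\geq1$ and all $t$. This holds because $L_\zeta$ has compact support, its moments are bounded in $x$, and $L_t$ increases with $t$. By (3.1) and the continuity of translations in $L^k$, the integral above is continuous in $(h,b)$. So the supremum may be taken over a fixed countable set.

Apply Lemma 5.1 with the metric $D(h,h')+|b-b'|$, and with $k=6$, $c=c_f$ and $\delta=\epsilon^{5/c_f}$. Its hypotheses are supplied by Lemma 2.2, Theorems 3.1 and 4.1, and (3.6). For $0<\gamma<1$ and large $m$, the resulting bound is $C\epsilon^{\gamma-30/(mc_f)}$. Consequently, for every $\gamma'<1$ and all sufficiently large $m$,
$$\|1_{\Omega_R}M_\epsilon(\zeta)\|_m\le C\epsilon^{\gamma'}.\tag{5.1}$$

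We now pass from $\zeta$ to all times. Fix $0<\gamma<\gamma'<1$, put $B=2(K+3)/\alpha$, and let
$$\mathcal B_\epsilon=\Big\{t\le T+1:\ \sup_{s\le t}|X_s|\le R,\ M_\epsilon(t)>\epsilon^\gamma\Big\}.$$
Since $\zeta$ has density $e^{-t}$, (5.1) gives $E|\mathcal B_\epsilon|\le C\epsilon^{m(\gamma'-\gamma)}\le C\epsilon^{B+1}$ for large $m$. By the Borel–Cantelli lemma, almost surely $|\mathcal B_\epsilon|<\epsilon^B$ for all small $\epsilon$ of the form $2^{-n}$.

Work on the event $\{\sup_{s\le T+1}|X_s|\le R-1\}$, and take such an $\epsilon$. For every $t\le T$ there is then a $t'\in[t,t+\epsilon^B]$ with $M_\epsilon(t')\le\epsilon^\gamma$. Put $\ell^x=L_{t'}^x-L_t^x$. By (3.1), when $\sigma_0(h)>\epsilon$,
$$|\Phi_{h,t}(x)-\Phi_{h,t'}(x)|\le C\epsilon^{-K-2}\big(1+L_{T+1}^x+L_{T+1}^{x+h}\big)^{K+2}(\ell^x+\ell^{x+h})^{\alpha/2}.$$
Since $\int\ell^xdx=t'-t\le\epsilon^B$, Hölder's inequality gives
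$$M_\epsilon(t)\le M_\epsilon(t')+C(\omega)\epsilon^{-K-2+B\alpha/2}\le\epsilon^\gamma+C(\omega)\epsilon,$$
where $C(\omega)<\infty$ does not depend on $t$ or $\epsilon$.

On our event $\Phi_{h,t}$ vanishes a.e. outside $J$, so $\mathcal E_f(h,T)=O(\sigma_0^\gamma(h))$. Letting $R\uparrow\infty$ and $\gamma\uparrow1$ along sequences proves the first assertion.

For the second, apply the first to the countable family of functions $(1+z^{2k})g(z)$, where $k\geq1$ and $g$ is either $1$ or a member of a countable subset of $C^1_c(\mathbb R)$ that is dense in $C_0(\mathbb R)$. Let $f$ be continuous with polynomial growth. For some $k$ and every $\delta>0$, it is within $\delta(1+z^{2k})$ of a member of this family. For each $J$, the integrals $\int_J(1+(Z_{h,t}^x)^{2k}+(L_t^x)^k)dx$ remain bounded as $h\downarrow0$, uniformly in $t\le T$. Hence $\limsup_{h\downarrow0}\mathcal E_f(h,T)\le C(\omega)\delta$, and $\delta$ is arbitrary. □

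## 6. Convergence in $L^m$

**Proof of Theorem 1.2(iii).** It suffices to show that
$$F_h=\int\sup_{t\le T}|Z_{h,t}^x|^pdx$$
is bounded in every $L^m$, uniformly in $h$. Indeed, part (i) and Fatou's lemma then show that $\int(L_T^x)^{p/2}dx$ has all moments, and (iii) follows from (i) by uniform integrability.

In the filtration $(\mathcal F_t)$ of the killed process,
$$E(L^y\mid\mathcal F_t)=L^y_{t\wedge\zeta}+1_{\{t<\zeta\}}u(y-X_t).$$
Take the difference between $y=x+h$ and $y=x$. Doob's inequality, (2.3) and (3.6) give $\|\sup_{t\le\zeta}|Z_{h,t}^x|\|_k\le C$. Restricting to the independent event $\{\zeta>1\}$, we obtain
$$\big\|\sup_{t\le1}|Z_{h,t}^x|\big\|_k\le C.\tag{6.1}$$

Cut the path at the stopping times $\rho_0=0$ and
$$\rho_i=(\rho_{i-1}+1)\wedge\inf\{t>\rho_{i-1}:|X_t-X_{\rho_{i-1}}|>1\}.$$
Their increments are positive and i.i.d., so $N=\min\{i:\rho_i\ge T\}$ has a geometric tail. Additivity of local time gives $F_h\le N^p\sum_{i\le N}F_{h,i}$, where each $F_{h,i}$ has the law of $\int_{-2}^2\sup_{t\le\rho_1}|Z_{h,t}^x|^pdx$. By (6.1),
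$$\|F_h\|_m\le\|F_{h,1}\|_{2m}\sum_{i\geq1}\|N^p1_{\{N\ge i\}}\|_{2m}\le C.\qquad\square$$

## 7. $L^p$ moduli of continuity for processes of bounded variation

Let $X$ be as in Theorem 1.3. Its $1$-potential density $u$ is bounded, and $E\|L_T\|_{L^2}^2<\infty$ ([3], Theorems II.16 and V.1).

Write $y_s=X_s-X_{s-}$. Let $I(y)$ be the open interval with endpoints $0$ and $y$, and put $I_s=X_{s-}+I(y_s)$. The change of variables formula for functions of bounded variation gives, for a.e. $x$,
$$\mu L_t^x=\operatorname{sgn}(X_t)1_{I(X_t)}(x)-\sum_{s\le t}\operatorname{sgn}(y_s)1_{I_s}(x).\tag{7.1}$$
Let $N_{h,t}(x)$ be the number of $s\le t$ for which $I_s$ contains exactly one of $x$ and $x+h$. We first show that contributions of different jumps rarely overlap.

**Lemma 7.1.** *If $\nu\neq0$, then for every $T$ and every integer $k\ge2$, almost surely*
$$\int N_{h,T}^k1_{\{N_{h,T}\ge2\}}dx=o(\kappa(h))\qquad\text{as }h\downarrow0.$$

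**Proof.** Fix $0<\epsilon\le1$ and write $\kappa=\kappa(\epsilon)$. Note that $\epsilon\le C\kappa$. Let $B(y)$ be the set of points of $I(y)$ within $\epsilon$ of an endpoint. Put
$$B_s=X_{s-}+B(y_s),\qquad W_t(x)=\sum_{s\le t}1_{B_s}(x),\qquad g(x)=\int1_{B(y)}(x)\,\nu(dy).$$
Then $\|g\|_{L^1}\le2\kappa$.

By the compensation formula and the strong Markov property, the expected number of $n$-tuples $s_1<\dots<s_n<\zeta$ with $x\in\bigcap B_{s_i}$ is at most $(u*g)(x)\|u*g\|_{L^\infty}^{n-1}$. Thus $E\int\binom{W_T(x)}n dx\le C\kappa^n$ for $n\geq1$, and for every integer $j\geq2$,
$$E\int W_T^j\,dx\le C\kappa,\qquad E\int W_T^j1_{\{W_T\ge2\}}dx\le C\kappa^2.\tag{7.2}$$

If $0<h\le\epsilon$ and $I_s$ contains exactly one of $x$ and $x+h$, that point lies in $B_s$. So $N_{h,T}(x)\le W_T(x)+W_T(x+h)$. If $N_{h,T}(x)\ge2$ while both terms on the right are at most one, then $x\in B_s$ and $x+h\in B_{s'}$ for some $s\ne s'$. Therefore
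$$\int N_{h,T}^k1_{\{N_{h,T}\ge2\}}dx\le C\int W_T^k1_{\{W_T\ge2\}}dx+C\big(Q(h)+Q(-h)\big),\tag{7.3}$$
where
$$Q(h)=\sum_{s\le T}F_h(s,y_s),\qquad F_h(s,y)=\int W_{s-}(X_{s-}+x)1_{B(y)+h}(x)\,dx.$$

By the occupation formula, the compensator of $Q(h)$ satisfies, for every $h$,
$$\int_0^T\!\!\int F_h(s,y)\,\nu(dy)\,ds\le\|g\|_{L^1}\|W_T\|_{L^2}\|L_T\|_{L^2}.$$
By (7.2), the right-hand side has mean at most $C\kappa^{3/2}$.

Let $M(h)$ be $Q(h)$ minus its compensator. Kunita's inequality ([1], Theorem 4.4.23) bounds the fourth moment of a compensated sum with predictable integrand $F$ by
$$CE\Big(\int_0^T\!\!\int F^2\,d\nu\,ds\Big)^2+CE\int_0^T\!\!\int F^4\,d\nu\,ds.$$
For every $x$, (7.2) and the Cauchy–Schwarz inequality give
$$E\int_0^TW_T^4(X_s+x)\,ds=E\int W_T^4(z+x)L_T^z\,dz\le C\kappa^{1/2}.$$

Let $|h|,|h'|\le\epsilon$ and $\rho=|h-h'|$. The sets $B(y)+h$ and $B(y)+h'$ differ by a set of measure at most $4(|y|\wedge\rho)$. By Minkowski's inequality, $(F_h-F_{h'})(\cdot,y)$ has norm at most $C\kappa^{1/8}(|y|\wedge\rho)$ in $L^4(P\times ds)$ on $[0,T]$. Since $\int(|y|\wedge\rho)^n\nu(dy)\le2\rho^{n-1}\kappa$, Kunita's inequality gives
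$$\|M(h)-M(h')\|_4\le C\kappa^{1/8}\big((\rho\kappa)^{1/2}+(\rho^3\kappa)^{1/4}\big)\le C\kappa^{9/8}(\rho/\epsilon)^{1/2}.$$
Likewise $\|M(h)\|_4\le C\kappa^{9/8}$, because $|B(y)|\le2(|y|\wedge\epsilon)$.

Apply Lemma 5.1 to the rationals in $[-\epsilon,\epsilon]$, with the metric $|h-h'|/\epsilon$, $m=4$ and $\delta=1$. The function $Q$ is a sum of nonnegative continuous functions, so it is lower semicontinuous and has the same supremum on the rationals as on the interval. We conclude that $E\sup_{|h|\le\epsilon}Q(h)\le C\kappa^{9/8}$.

Thus the supremum over $0<h\le\epsilon$ of the left-hand side of (7.3) has mean at most $C\kappa(\epsilon)^{9/8}$. The lemma follows from the Borel–Cantelli lemma along the sequence defined by $\kappa(\epsilon_n)=2^{-n}$. □

**Proof of Theorem 1.3.** By (7.1), $\mu L_t^x$ is an integer for a.e. $x$. Hence
$$\|\Delta^hL_t\|_{L^1}\le|\mu|\,\|\Delta^hL_t\|_{L^2}^2.$$
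Suppose that Theorem 1.2(i) held for $p=1$ and $p=2$ with some normalization $s(h)$. Then $s(h)\to0$, since $\|\Delta^hL_t\|_{L^1}\to0$. But the last display would give $s(h)=O(s^2(h))$, a contradiction.

Now assume that $\nu(\mathbb R)=\infty$, so that $\kappa(h)/h\uparrow\infty$ as $h\downarrow0$. The first term on the right of (7.1) has a nonzero increment only on a set of measure at most $2h=o(\kappa(h))$. Off this set, $|\mu\Delta^hL_t^x|^p=N_{h,t}(x)$ wherever $N_{h,t}(x)\le1$. Almost everywhere, $|\mu\Delta^hL_t^x|\le1+N_{h,t}(x)$. By Lemma 7.1, almost surely, for all $p,t,a,b$,
$$\int_a^b|\mu\Delta^hL_t^x|^pdx=\sum_{s\le t}\big|(I_s\triangle(I_s-h))\cap[a,b]\big|+o(\kappa(h)).\tag{7.4}$$
Here $|I_s\triangle(I_s-h)|=2(|y_s|\wedge h)$.

The variable $\sum_{s\le t}(|y_s|/h\wedge1)$ is monotone in $h$. Its mean is $t\kappa(h)/h$, and its variance is at most its mean. Apply Chebyshev's inequality and the Borel–Cantelli lemma along the sequence with $\kappa(h_n)/h_n=n^2$, for rational $t$, and interpolate by monotonicity. This shows that almost surely the measures
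$$\kappa(h)^{-1}\sum_s(|y_s|\wedge h)\,\delta_s$$
converge vaguely to Lebesgue measure on $[0,\infty)$.

Fix $\rho>0$. The finitely many jumps larger than $\rho$ contribute $O(h)$ to (7.4). For the others, $I_s\triangle(I_s-h)\subset[X_s-2\rho,X_s+2\rho]$ when $h\le\rho$. For any interval $H$, the function $s\mapsto1_H(X_s)1_{\{s\le t\}}$ is continuous a.e., because the occupation measure has no atoms.

Therefore all limit points of (7.4) divided by $\kappa(h)$ lie between
$$2\int_0^t1_{[a+2\rho,\,b-2\rho]}(X_s)\,ds\quad\text{and}\quad2\int_0^t1_{[a-2\rho,\,b+2\rho]}(X_s)\,ds.$$
Letting $\rho\downarrow0$ gives (1.5). □
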